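\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{repextend}{Theorem \ref{thm:extend}}
\newtheorem*{repflips}{Theorem \ref{thm:flips}}

\newcommand{\product}{\Delta_{m-1}\times\Delta_{n-1}}
\newcommand{\semiskel}{\Delta_{m-1}^{(k-1)}\times\Delta_{n-1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathbb F}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

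\title{The complexity of extending and flipping\\ triangulations of a product of two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two basic problems on triangulations of $\product$ with $n$ fixed. Ceballos, Padrol and Sarmiento proved that every triangulation of $\semiskel$ extends to $\product$ when $k>n$. We show that deciding extendability is NP-complete whenever $k\ge2$ and $n\ge 3k-2$, and that no finite list of obstructions describes it. For $k=2$, the case of acyclic systems of permutations, the bound $n\ge4$ is optimal. We also show that, for $n$ beyond an absolute constant, flips can simulate the solution graph of any 3-CNF formula. Hence it is PSPACE-complete to decide whether two triangulations are connected by flips, and a shortest connecting sequence can have length $2^{\Omega(\sqrt m)}$, although the triangulations have polynomial size. Both results carry over to fine mixed subdivisions and tropical oriented matroids of fixed dimension.
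\end{abstract}

\section{Introduction}

Let $\Delta_{m-1}\subset\mathbb R^m$ be the convex hull of the standard basis vectors. The product $\product$ has $mn$ vertices and dimension $m+n-2$, and each of its triangulations has $\binom{m+n-2}{n-1}$ maximal simplices. These triangulations encode the fine mixed subdivisions of $m\Delta_{n-1}$~\cite{SantosCayley} and the generic tropical oriented matroids~\cite{ArdilaDevelin,Horn}, and they appear in the study of flag arrangements~\cite{ArdilaBilley}. Throughout, $n$ is fixed and $m$ grows, so the list of maximal simplices of a triangulation has size polynomial in $m$.

Two standard ways to produce a triangulation are to extend one given on a subcomplex, and to modify a known one by flips. In this paper we show that both operations can encode arbitrary Boolean formulas.

Write $\Delta_{m-1}^{(k-1)}$ for the complex of faces of $\Delta_{m-1}$ with at most $k$ vertices. A triangulation of $\semiskel$ is \emph{extendable} if it is the restriction of a triangulation of $\product$. For $k=2$, Ardila and Ceballos~\cite{ArdilaCeballos} found a necessary local condition, acyclicity, and proved it sufficient when $n=3$. Their conjecture that it always suffices was refuted by Santos~\cite{SantosAcyclic}, with an example on $\Delta_4\times\Delta_3$. Ceballos, Padrol and Sarmiento~\cite{CPS} then raised the problem of finding necessary and sufficient conditions for general $k$. They proved that an extension always exists for $k>n$, and used their Dyck path triangulation to show that this fails for $k=n$. It follows from their theorem that, for $k=n$, extendability can be tested on $n+1$ vertices of $\Delta_{m-1}$ at a time.

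Our first result shows that no such criterion exists for small $k$, and that no efficient criterion exists unless $\mathrm{P}=\mathrm{NP}$.

\begin{repextend}
Fix $k\ge2$ and $n\ge3k-2$. It is NP-complete to decide whether a triangulation of $\semiskel$ is extendable. Moreover, for every $N$ there is a non-extendable one whose restriction to any $N$ vertices of $\Delta_{m-1}$ extends to a regular triangulation.
\end{repextend}

For $k=2$, this and~\cite{ArdilaCeballos} settle every $n$: the problem is polynomial for $n\le3$ and NP-complete for $n\ge4$.

The flip graph of $\product$ is connected for $n\le3$~\cite{SantosCayley} and for $n=4$~\cite{LiuTetra}. Following Santos' disconnected flip graphs of point sets~\cite{SantosJAMS,SantosHilbert}, Liu~\cite{LiuDisc} proved that it is disconnected for $n=5$ and large $m$. It is then natural to ask how to recognize its components, and how large they can be. Computing flip \emph{distances} is already NP-hard in the plane~\cite{Dorfer,LubiwPathak,Pilz}, but planar flip graphs are connected and have at most quadratic diameter. We know of no earlier hardness result for flip \emph{connectivity} of triangulations of a polytope.

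\begin{repflips}
There is a constant $n_0$ such that the following hold for every fixed $n\ge n_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is PSPACE-complete to decide whether two triangulations of $\product$ are connected by flips.
\item There are pairs of triangulations of $\product$ whose flip distance is finite and at least $2^{\Omega(\sqrt m)}$.
\end{enumerate}
\end{repflips}

In contrast, two regular triangulations are always joined by $O(m^n)$ flips, because a generic segment of height functions crosses the hyperplane of each circuit at most once. Our constant $n_0$ is very large, and we do not reach the value $5$ suggested by Liu's theorems.

The Cayley trick and the topological representation of tropical oriented matroids turn these theorems into statements in fixed dimension.

\begin{corollary}
It is NP-complete to decide whether an acyclic system of permutations on the edges of a tetrahedron comes from a fine mixed subdivision of $m\Delta_3$. For $n\ge n_0$, flip connectivity of fine mixed subdivisions of $m\Delta_{n-1}$ is PSPACE-complete.
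\end{corollary}

\begin{corollary}
Let $k\ge2$ and $n\ge3k-2$. It is NP-complete to decide whether compatible generic tropical oriented matroids on the $k$-subsets of $[m]$ come from one arrangement of $m$ tropical pseudohyperplanes in $\mathbb T^{n-1}$. The collections that do are not described by finitely many forbidden subcollections.
\end{corollary}

Several earlier ideas enter the proofs. The extension theorem of~\cite{CPS} is what lets us glue height functions that are only defined locally, and for $k=2$ our Boolean variables are the Dyck path triangulation of $\Delta_2\times\Delta_2$ and its flip. Obstructing flips through orientations read off prisms is due to Santos~\cite{SantosJAMS,SantosHilbert}. Refining a degenerate regular subdivision so that its circuits block each other is Liu's idea~\cite{LiuDisc}. In the classical setting, a relative of Theorem~\ref{thm:extend} is Knuth's NP-completeness theorem for completing partial systems of oriented triples~\cite{Knuth}.

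The paper is arranged as follows. Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:biclique} describes a family of subcomplexes from which every triangulation extends. Section~\ref{sec:formula} associates a partial triangulation to a formula; the proof that it is extendable exactly when the formula is satisfiable is postponed to Section~\ref{sec:matchings}. Section~\ref{sec:locked} constructs a set of diagonals that no flip can change, and Section~\ref{sec:flips} uses it, together with Section~\ref{sec:biclique}, to prove Theorem~\ref{thm:flips}.

\section{Preliminaries}\label{sec:prelim}

Our general reference is~\cite{DLRS}, in particular its Section~6.2.

\subsection*{Bipartite graph representation}

We call the vertices of $\Delta_{m-1}$ \emph{rows}, those of $\Delta_{n-1}$ \emph{columns}, and those of the product \emph{entries}. Entries are the edges of $K_{m,n}$. The faces of the product are the polytopes $\Delta_I\times\Delta_J$, for sets $I$ of rows and $J$ of columns. The circuits are the cycles of $K_{m,n}$, and the two sides of a circuit are the two perfect matchings of the cycle.

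A \emph{square} is a face with two rows and two columns. Its two perfect matchings are its \emph{diagonals}, and every triangulation uses exactly one of them. A \emph{prism} is a face with exactly two rows or exactly two columns. This pair is its \emph{short side}, and the other class is its \emph{long side}. If the short side is $(j,j')$, we say that $i$ \emph{precedes} $i'$ when the diagonal $\{(i,j),(i',j')\}$ is used. This identifies the triangulations of a prism with the linear orders of its long side. Its subdivisions correspond to the ordered partitions of the long side.

\subsection*{Matching ensemble representation}

The matchings that are simplices of a triangulation $\cT$ form its \emph{matching ensemble} $\cM$. It determines $\cT$ and has the following properties~\cite{OhYoo} (see also~\cite{Yao}, which repairs the proof that they characterize triangulations).
\begin{enumerate}
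\item[\textbf{(SA)}] If $|I|=|J|$, then $\cM$ contains exactly one perfect matching of $I$ with $J$.
\item[\textbf{(CA)}] Subsets of members of $\cM$ are in $\cM$.
\item[\textbf{(LA)}] If a nonempty $M\in\cM$ does not use the row $i'$, then $M\setminus\{(i,j)\}\cup\{(i',j)\}\in\cM$ for some $(i,j)\in M$.
\end{enumerate}
For the regular triangulation given by generic heights, the matching in (SA) is the one of least total height.

\begin{theorem}[{\cite[Theorem 3.2]{CPS}}]\label{thm:CPS}
If $m>n$, every triangulation of $\Delta_{m-1}^{(n)}\times\Delta_{n-1}$ extends to a triangulation of $\product$.
\end{theorem}

\subsection*{Flips and solution graphs}

Two distinct triangulations differ by a \emph{flip} on the circuit $Z$ if they refine a common subdivision in which $Z$ is the only circuit contained in a cell. All squares other than $Z$ are already triangulated in that subdivision. Therefore \emph{a flip changes the diagonal of at most one square}.

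The \emph{solution graph} of a formula has its satisfying assignments as vertices. Two of them are adjacent when they differ in one variable.

\begin{theorem}[{\cite{GKMP}}]\label{thm:GKMP}
It is PSPACE-complete to decide whether two solutions of a 3-CNF formula are connected in its solution graph. For even $N$, there is a 3-CNF formula with $N$ variables and $O(N^2)$ clauses whose solution graph is a path of length at least $2^{N/2}$.
\end{theorem}

\section{Extendable partial triangulations}\label{sec:biclique}

Let $H$ be a bipartite graph whose classes are the set $[m]$ of rows and a set $X$, whose elements we also call columns. Let $\kappa\colon X\to[n]$ be a coloring in which distinct columns at distance at most $4$ have distinct colors. A \emph{biclique} of $H$ is a complete bipartite subgraph $I\times J$, and we identify it with the face $\Delta_I\times\Delta_{\kappa(J)}$. Distinct neighbors of a row have distinct colors, so these faces intersect exactly as the bicliques do. They form a subcomplex $\cK(H)$ of $\product$.

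\begin{proposition}\label{prop:biclique}
Every subdivision $\tau$ of $\cK(H)$ extends to a subdivision $E(\tau)$ of $\product$, in such a way that $E$ preserves refinement and every circuit contained in a cell of $E(\tau)$ is contained in a cell of $\tau$. For fixed $n$, $E(\tau)$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Assign distinct powers of two, denoted $\theta$, to the elements of $X$ and to the entries that do not come from edges of $H$. Put $w(i,\kappa(x))=\theta(x)$ if $ix$ is an edge of $H$, and $w(e)=-\theta(e)$ for every other entry $e$. The alternating sum of $w$ along a cycle of $K_{m,n}$ vanishes only if the cycle is the image of a cycle of $H$. Let $\cS$ be the regular subdivision given by $w$. Since $w$ is affine on each face in $\cK(H)$, these faces are not subdivided by $\cS$.

View a cell of $\cS$ as a graph, and let $B$ be one of its $2$-connected blocks other than a single edge. We claim that $B$ is a biclique of $H$. All cycles of $B$ have alternating sum zero, and any two edges of $B$ lie on a common cycle. So all edges of $B$ in a column $j$ come from edges of $H$ at a single $x_j\in X$.

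There are numbers $u_i,v_j$ with $u_i+v_j\le w(i,j)$ for all entries, and with equality exactly on the cell. Since $B$ is connected, we may normalize them so that $u_i=0$ and $v_j=\theta(x_j)$ on $B$. Suppose that a row $i$ and a column $j$ have distance $3$ in $B$. Then $w(i,j)\ge\theta(x_j)>0$, so $i$ has a neighbor $x$ of color $j$ in $H$. It is at distance at most $4$ from $x_j$, so $x=x_j$. Thus $(i,j)$ belongs to the cell, and hence to $B$, a contradiction. This proves the claim.

Every cycle lies in a block, so a cell of $\cS$ is the join of its blocks. Subdivide it as the join of the restrictions of $\tau$ to its blocks. A face of a join is a join of faces, so the subdivision induced on a face is given by the same rule. Hence these subdivisions fit together into a subdivision $E(\tau)$ with the stated properties.

Finally, a maximal cell of $\cS$ is determined by its differences $v_j-v_{j'}$. These are determined by a spanning tree on the columns with edges labeled by rows. So there are only $O(m^{n-1})$ candidates to test, and $E(\tau)$ has $O(m^{n-1})$ maximal cells.
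\end{proof}

In particular, $E$ sends triangulations to triangulations. If two triangulations of $\cK(H)$ refine a subdivision whose only circuit is one square, then their images are equal or differ by a flip.

\section{The partial triangulation of a formula}\label{sec:formula}

Fix $k\ge2$, $n\ge3k-2$ and an integer $\ell\ge4n+10$. Let $\varphi$ be a 3-CNF formula with three distinct variables in each clause. We first turn $\varphi$ into a graph, and then turn the graph into a triangulation $\cP_\varphi$ of $\semiskel$.

\subsection{The graph}

The graph $G$ has a vertex coloring $\kappa$ with colors $1,2,3$, read modulo $3$. It has distinguished \emph{triangles} and directed \emph{arcs}, and is made of the following pieces.
\begin{itemize}
\item For each clause, a triangle $a_1a_2a_3$ with $\kappa(a_j)=j$.
\item For each variable, an edge $yz$ with $\kappa(y)=1$ and $\kappa(z)=2$.
\item For the $j$-th literal of each clause, a \emph{wire} $v_0,\dots,v_L$ with $\kappa(v_i)=j+i$. Here $(v_0,v_1)=(a_j,a_{j+1})$, the pair $(v_{L-1},v_L)$ is the edge $(y,z)$ of the variable, and all other vertices are new. We choose $L\in[\ell,\ell+5]$ with $L\equiv2-j\pmod 3$, odd for a positive literal and even for a negative one.
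\end{itemize}
For $0\le i\le L-2$, the wire contains the triangle $r_i=\{v_i,v_{i+1},v_{i+2}\}$. The side $v_iv_{i+2}$ of this triangle is an arc, directed as
\[
v_{i+2}\to v_i\quad\text{if $i$ is even},\qquad v_i\to v_{i+2}\quad\text{if $i$ is odd}.
\]
In both cases we call $v_{i+2}$ the \emph{leader} of the arc. Its color is one less than the color of the other end.

\subsection{The heights}

The columns are four \emph{principal} columns $0,1,2,3$, three disjoint sets $A_1,A_2,A_3$ of $k-2$ \emph{auxiliary} columns each, and $n-(3k-2)$ further columns. The rows are of three kinds. Each row has some \emph{tight} entries, and each tight entry has a \emph{label}. All tight entries in column $0$ have the same label.
\begin{itemize}
\item Each vertex $a$ of $G$ gives a \emph{chain} $B_a$ of $k-1$ rows. Their tight entries form a path from column $0$ to column $\kappa(a)$ through all rows of $B_a$ and all columns of $A_{\kappa(a)}$. The entry in column $\kappa(a)$ has label $a$. The two entries in each auxiliary column share a label used nowhere else. The \emph{leader} of the chain is $a$.
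\item Each triangle gives a row. For each of its vertices $a$, it has a tight entry with label $a$ in column $\kappa(a)$.
\item Each arc gives a row. It has a tight entry in column $0$ and, for each of its ends $a$, a tight entry with label $a$ in column $\kappa(a)$.
\end{itemize}
Every entry that is not tight gets a \emph{level}.
\begin{itemize}
\item Level $-1$: the entry of an arc in the column among $1,2,3$ that is not the color of one of its ends.
\item Level $1$: the remaining entries of $B_a$ in the columns $\{0,\kappa(a)\}\cup A_{\kappa(a)}$.
\item Level $2$: all remaining entries in principal columns.
\item Level $3$: all other entries.
\end{itemize}

Assign distinct powers of two $\theta\ge1$ to all labels and all non-tight entries, so that $\theta(v_i)<\theta(v_{i+3})$ along every wire. Let $\Lambda$ be $10n$ times their sum, and set
\[
w(e)=\begin{cases}
\theta(\text{label of }e)&\text{if $e$ is tight},\\
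\theta(e)-\Lambda&\text{if $e$ has level $-1$},\\
\theta(e)+\Lambda^s&\text{if $e$ has level $s\in\{1,2,3\}$}.
\end{cases}
\]
Among matchings of equal size with no entry of level $-1$, the weight $w$ first compares the number of entries of level $3$, then of level $2$, and then of level $1$.

A cycle is \emph{neutral} if its two matchings have the same weight. Reducing modulo $\Lambda$ shows that this happens exactly when all its entries are tight and the two entries in each column have the same label. A neutral cycle is \emph{relevant} if its two matchings have least weight among the perfect matchings on its rows and columns. Every chord of a cycle extends, by edges of the cycle, to a perfect matching. Therefore:
\begin{equation}\label{eq:chord}
\text{a neutral cycle is not relevant if some chord is lighter than its entries in the same column.}
\end{equation}

Ties will be broken in two stages. The last stage is a fixed matrix $g$, which is zero except as follows.
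\begin{itemize}
\item The row $r_i$ of a wire has the values $(-1)^i\,(-1,0,1)$ in the columns $\kappa(v_i),\kappa(v_{i+1}),\kappa(v_{i+2})$.
\item The row of an arc $a\to b$ has the value $3$ in column $\kappa(a)$. In column $0$ it has the value $4$ if its leader is $a$, and $-1$ if its leader is $b$.
\end{itemize}
We then add distinct powers of $1/2$, of total size less than $1/10$, to the entries of $g$. After this no cycle has alternating $g$-sum zero.

The middle stage is only defined locally. For a set $R$ of rows, let $V(R)$ be the set of vertices of $G$ that belong to a row of $R$, where $a$ belongs to every row of $B_a$. An injective function $t\colon V(R)\to\mathbb R$ is \emph{admissible} if $t(a)<t(b)$ for each arc $a\to b$ in $R$. The arcs of a wire form two paths, each of length at least $\ell/2-1$, and every cycle of arcs contains such a path. So admissible functions exist whenever $|R|<\ell/2-1$.

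On each tight entry in column $0$, let $h_t$ be the value of $t$ at the leader of its chain or arc. On all other entries let $h_t=0$. Define $\cT(R,t)$ as the regular triangulation of $\Delta_R\times\Delta_{n-1}$ with heights
\[
w+\varepsilon h_t+\varepsilon^2g,\qquad \varepsilon>0\text{ small}.
\]
Two perfect matchings of least weight $w$ differ along disjoint relevant cycles. A relevant cycle through column $0$ has two \emph{leaders}, one for each of its entries in that column. If they are distinct, their order under $t$ decides the lower side of the cycle. In every other case $g$ decides. Hence:
\begin{equation}\label{eq:leaders}
\cT(R,t)\text{ depends on $t$ only through the order of the two leaders of each relevant cycle in $R$.}
\end{equation}

\begin{lemma}\label{lem:independent}
If $|R|\le k$, then $\cT(R,t)$ is the same for all admissible $t$.
\end{lemma}

\begin{proof}
Let $Z$ be a relevant cycle through column $0$ with rows in $R$. We show that admissibility fixes the order of its leaders.

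If $Z$ uses a row of a chain $B_a$, it follows the whole chain. It then has just one more row, which must be an arc with end $a$. The two leaders are equal or are the ends of that arc.

Otherwise, the rows of $Z$ at column $0$ are two arcs $f$ and $f'$. Suppose first that they have a common end $x$. If one of the leaders is $x$, then the leaders are equal or are the ends of one of the two arcs. If neither is, then $x$ is a clause vertex, occurring as $v_0$ in one wire and as $v'_1$ in another. The arcs are then $v_2\to x$ and $x\to v'_3$, so $t(v_2)<t(v'_3)$.

Suppose now that $f$ and $f'$ have no common end. Then $Z$ uses at least two of the columns $1,2,3$. By~\eqref{eq:chord} and the entries of level $-1$, it uses exactly two, and these are the colors of the ends of both $f$ and $f'$. So $Z$ passes from $f$ through a label $x$, a third row, and a label $x'$ to $f'$, where $x$ and $x'$ are adjacent in $G$. By the rule for the colors of leaders, exactly one of $x,x'$ is the leader of its arc. Say that $f$ has ends $v_i$ and $x=v_{i+2}$.

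The vertex $x'$ is a neighbor of $x$ with the color of $v_i$. So either $x'=v_{i+3}$, or $x'$ is the other end of an arc with leader $x$. In the second case, either $x'=v_i$, or $x'$ lies in another wire and that arc is $f'$; both contradict the assumption that $f$ and $f'$ have no common end. So $x'=v_{i+3}$. The entry of $f$ in column $\kappa(x')$ is then a chord of weight $\theta(v_i)<\theta(x')$, which contradicts~\eqref{eq:chord}.
\end{proof}

Thus the triangulations $\cT(R,t)$ with $|R|\le k$ agree on common faces. They form a triangulation $\cP_\varphi$ of $\semiskel$, where $m$ is the number of rows. For fixed $k$, $n$ and $\ell$, it can be computed from $\varphi$ in polynomial time.

\begin{theorem}\label{thm:extend}
Fix $k\ge2$ and $n\ge3k-2$. It is NP-complete to decide whether a triangulation of $\semiskel$ is extendable. Moreover, for every $N$ there is a non-extendable one whose restriction to any $N$ vertices of $\Delta_{m-1}$ extends to a regular triangulation.
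\end{theorem}

\begin{proof}
An extension has polynomial size and can be verified in polynomial time, so the problem is in NP. Propositions~\ref{prop:sound} and~\ref{prop:complete} below show that $\cP_\varphi$ is extendable if and only if $\varphi$ is satisfiable. This gives NP-hardness.

For the last claim, take $\varphi$ unsatisfiable and $\ell>2N+2$. Every set $R$ of $N$ rows has an admissible $t$, and $\cT(R,t)$ extends the restriction of $\cP_\varphi$ by Lemma~\ref{lem:independent}.
\end{proof}

\begin{remark}
For $k=2$, every three rows of $\cP_\varphi$ extend to a triangulation. So $\cP_\varphi$ is an acyclic system of permutations in the sense of~\cite{ArdilaCeballos}.
\end{remark}

\section{Perfect matchings and satisfying assignments}\label{sec:matchings}

\subsection{From an extension to an assignment}

Let $\cM$ be the matching ensemble of an extension of $\cP_\varphi$. By (CA), exchanging the columns of two edges of a matching in $\cM$ never decreases $w$. We call this the \emph{exchange rule}.

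Let $r$ be a triangle or an arc, and let $S$ be a set of two or three of its vertices. Consider the face with
\[
\text{rows }\ \{r\}\cup\bigcup_{a\in S}B_a\qquad\text{and columns }\ \{0\}\cup\bigcup_{a\in S}\bigl(\{\kappa(a)\}\cup A_{\kappa(a)}\bigr).
\]
It has as many rows as columns, and no entry of level $-1$. Let $M(r,S)\in\cM$ be its perfect matching.

\begin{lemma}\label{lem:winner}
There is a vertex $a\in S$, the \emph{winner}, such that $M(r,S)$ matches $B_a$ with $\{0\}\cup A_{\kappa(a)}$, matches $r$ with $\kappa(a)$, and matches $B_b$ with $\{\kappa(b)\}\cup A_{\kappa(b)}$ for every other $b\in S$. If $r$ is the arc $a\to b$, the winner is $a$.
\end{lemma}

\begin{proof}
Suppose that a column of $A_{\kappa(a)}$ is matched to a row outside $B_a$. Some row of $B_a$ is matched outside $A_{\kappa(a)}$. Exchanging these two edges lowers the number of entries of level $3$, against the exchange rule. So each chain $B_a$ covers its own auxiliary columns, and has exactly one row $e_a$ in a principal column. The entry of $e_a$ there has level $2$ unless the column is $0$ or $\kappa(a)$. In the rest of the proof, each exchange removes all entries of level $2$ from a pair of edges that has one.

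Let $S=\{a,b\}$. If $e_b$ were in column $\kappa(a)$, we could exchange it with $e_a$. By symmetry, $e_a$ is in column $0$ or $\kappa(a)$, and $e_b$ is in column $0$ or $\kappa(b)$. So there is a winner unless $r$ is in column $0$. If $r$ is a triangle, this is excluded by an exchange with $e_a$.

Now let $r$ be the arc $a\to b$. The face with rows $B_a\cup\{r\}$ and columns $\{0,\kappa(a)\}\cup A_{\kappa(a)}$ has $k$ rows, so its matching is prescribed by $\cP_\varphi$. Its tight entries form a neutral cycle, and its other entries have positive level. The lower side of this cycle gives column $0$ to $B_a$: this is decided by $t(a)<t(b)$ if the leader of $r$ is $b$, and by $3<4$ in $g$ if the leader is $a$. On the analogous face for $b$, column $0$ goes to $r$: this is decided by $t(a)<t(b)$ if the leader is $a$, and by $-1<0$ if it is $b$. By (CA), the first fact prevents $r$ from being in column $0$ in $M(r,S)$, and the second prevents $b$ from winning.

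Finally, let $S=\{a,b,c\}$, so that $r$ is a triangle. If $r$ were in column $0$, we could exchange it with $e_a$. So we may assume that $e_a$ is in column $0$. If $r$ were in column $\kappa(b)$, we could exchange it with $e_b$, and likewise for $c$. So $r$ is in column $\kappa(a)$. If $e_b$ were in column $\kappa(c)$, we could exchange it with $e_c$. Hence $a$ is the winner.
\end{proof}

Say that \emph{$a$ beats $b$ at $r$} if $a$ is the winner of $M(r,\{a,b\})$. By (CA), the winner of a whole triangle beats both other vertices. Hence beating is a linear order on the vertices of each triangle. For $k=2$, the two possible outcomes for a pair in a triangle are, up to relabeling, the Dyck path triangulation of $\Delta_2\times\Delta_2$ and its flip~\cite{CPS}.

Put $d_r(a,b)=g(r,\kappa(a))-g(r,\kappa(b))$.

\begin{lemma}\label{lem:transfer}
Let $r$ and $r'$ both contain $a$ and $b$, where $r'$ is a triangle and $d_{r'}(a,b)<d_r(a,b)$. If $a$ beats $b$ at $r$, then $a$ beats $b$ at $r'$.
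\end{lemma}

\begin{proof}
The square with rows $r,r'$ and columns $\kappa(a),\kappa(b)$ is neutral, so $g$ decides it. Its diagonal in $\cM$ is $\{(r,\kappa(b)),(r',\kappa(a))\}$. By (LA), we can replace some row of $M(r,\{a,b\})$ by $r'$ and stay in $\cM$. Let $j$ be the column that $r'$ receives.

If $j$ is auxiliary, exchanging $r'$ with the row $e_a$ or $e_b$ of the corresponding chain removes an entry of level $3$. If $j=0$, exchanging $r'$ with $e_b$ removes an entry of level $2$. If $j=\kappa(b)$, the new matching contains the wrong diagonal of the square. So $j=\kappa(a)$, and the new matching shows that $a$ beats $b$ at $r'$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $\cP_\varphi$ is extendable, then $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
We quote the values of $d$ up to the small perturbation of $g$. Write each pair of consecutive vertices of a wire with the vertex of even index first. At $r_i$, the value of $d$ is $-1$ on the pair formed by $v_i,v_{i+1}$, and $+1$ on the pair formed by $v_{i+1},v_{i+2}$. On the arc $a\to b$ contained in $r_i$, we have $d_{r_i}(a,b)=2$, whereas the row of the arc itself has $d=3$. By Lemmas~\ref{lem:winner} and~\ref{lem:transfer}, $a$ beats $b$ at $r_i$.

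In each clause, let $a_j$ be the winner of the clause triangle, and select the $j$-th literal. On its wire, $v_0$ beats $v_1$ at the clause triangle, where $d=0$. By Lemma~\ref{lem:transfer}, the same holds at $r_0$.

Suppose that the even member of $\{v_i,v_{i+1}\}$ beats the odd one at $r_i$. By the direction of the arc and transitivity, the even member of $\{v_{i+1},v_{i+2}\}$ beats the odd one at $r_i$. By Lemma~\ref{lem:transfer}, it does so at $r_{i+1}$ too, if that triangle exists. By induction, at the last triangle of the wire $y$ beats $z$ if the literal is positive, and $z$ beats $y$ if it is negative.

Let $r$ and $r'$ be the last triangles of a positive and a negative wire of the same variable. Then $d_r(y,z)=1$ and $d_{r'}(y,z)=-1$. If $y$ beats $z$ at $r$, it therefore does so at $r'$. So no two selected literals are opposite, and making them all true satisfies $\varphi$.
\end{proof}

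\subsection{From an assignment to an extension}

We will not produce one global function $t$. Instead, we produce linear orders on overlapping parts of $G$, and glue the resulting triangulations by Theorem~\ref{thm:CPS}.

\begin{proposition}\label{prop:complete}
If $\varphi$ is satisfiable, then $\cP_\varphi$ is extendable.
\end{proposition}

\begin{proof}
Fix a satisfying assignment. Order the edge of a variable as $y<z$ if it is true, and as $z<y$ otherwise. In each clause choose a true literal, say the $j$-th, and order the triangle as $a_j<a_{j+2}<a_{j+1}$. Then $v_0<v_1$ on the wire of this literal, and $v_1<v_0$ on the other two wires.

On a wire, the arcs ask for $v_0>v_2>v_4>\cdots$ and $v_1<v_3<v_5<\cdots$. Together with the orders at its two ends, these relations contain a cycle only if $v_0<v_1$ and the last odd vertex precedes the last even one. The latter means that the literal is false, so this does not happen. Choose a linear order on each wire that extends all these relations.

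A \emph{chart} is the union of the wires of one clause, or of one variable. Two linear orders that agree on their common elements have a common linear extension. Starting from the clause triangle or the variable edge and adding one wire at a time, we obtain a linear order on each chart.

A clause chart and a variable chart meet in a wire or not at all. Two clause charts meet in variable edges. Two variable charts meet in clause vertices, at most one from each clause. Since the wires are long, two vertices at distance at most $n+1$ are ordered in the same way by all charts that contain both.

Let $R$ be a set of at most $n+1$ rows, and join two elements of $V(R)$ when they belong to a common row of $R$. Each connected component has diameter at most $n+1$. It therefore cannot contain both a clause vertex and a variable vertex, so it lies in a chart. Choose an injective $t_R$ that orders each component as such a chart does. This function is admissible.

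The two leaders of a neutral cycle with rows in $R$ lie in one component, so their order under $t_R$ does not depend on $R$. By~\eqref{eq:leaders}, the triangulations $\cT(R,t_R)$ agree on common faces. They form a triangulation of $\Delta_{m-1}^{(n)}\times\Delta_{n-1}$ that restricts to $\cP_\varphi$. By Theorem~\ref{thm:CPS}, it extends to $\product$.
\end{proof}

\section{A locked set of diagonals}\label{sec:locked}

We now turn to flips. If a triangulation has $i$ before $i'$ and $i'$ before $i''$ in some prism, then the square on $i,i''$ cannot change its diagonal alone. We need a finite set of squares in which every member is protected in this way by two others. We find one in an algebraic graph, in the spirit of Brown's graphs without $K_{3,3}$~\cite{Brown}.

\begin{lemma}\label{lem:locked}
There is a finite bipartite graph $H_0$ with a nonempty set of squares, called \emph{rainbow}, and a prescribed diagonal in each of them, such that:
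\begin{enumerate}[label=\textup{(\roman*)}]
\item every biclique that contains a rainbow square is a prism all of whose squares are rainbow;
\item the prescribed diagonals linearly order the long side of each such prism;
\item each rainbow square lies in such a prism in which its two elements of the long side are not consecutive.
\end{enumerate}
\end{lemma}

\begin{proof}
Every pair $I=\{i<i'\}\subset[4]$ is consecutive in exactly one of the two orders $(1,2,3,4)$ and $(3,1,4,2)$. Call that order $\pi(I)$ and the other one $\pi'(I)$. For an order $\pi$, let $\sgn(\pi,I)$ be $+1$ if $i$ precedes $i'$ in $\pi$, and $-1$ otherwise.

Let $q$ be an odd prime and $\chi$ the quadratic character of $\FF_q$. We want a matrix $C=(c_{ij})\in\FF_q^{4\times4}$ whose $3\times3$ minors are nonzero and whose $2\times2$ minors $D_{IJ}$ satisfy
\begin{equation}\label{eq:characters}
\chi(D_{IJ})=\sgn(\pi(J),I)\,\sgn(\pi'(I),J).
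\end{equation}
As polynomials in the $c_{ij}$, the $36$ minors $D_{IJ}$ are absolutely irreducible and pairwise non-proportional. So for every nonempty product $F$ of distinct ones, the hypersurface $u^2=F$ is absolutely irreducible. The Lang--Weil estimate~\cite{LangWeil} gives it $q^{16}+O(q^{31/2})$ points, that is, $\sum_C\chi(F(C))=O(q^{31/2})$. Only $O(q^{15})$ matrices have a vanishing minor. Expanding the product of the $36$ factors $(1\pm\chi(D_{IJ}))/2$, we find $2^{-36}q^{16}+O(q^{31/2})$ matrices of the required kind. Fix a large $q$ and one such $C$.

The rows of $H_0$ are the pairs $(i,x)$ and its columns are the pairs $(j,y)$, with $i,j\in[4]$ and $x,y\in\FF_q^2$. They are adjacent when $x\cdot y=c_{ij}$. A square is rainbow if its rows are $(i,x),(i',x')$ with $i<i'$ and its columns are $(j,y),(j',y')$ with $j<j'$. Writing $I=\{i,i'\}$ and $J=\{j,j'\}$, we then have
\begin{equation}\label{eq:det}
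\det(x,x')\,\det(y,y')=D_{IJ}\ne0 .
\end{equation}
Such squares exist: take any basis $x,x'$ and solve for $y,y'$.

By~\eqref{eq:det}, the two rows of a rainbow square have exactly one common neighbor for each first coordinate in $[4]$, and so do its two columns. So in a biclique containing it, the rows have distinct first coordinates, and so do the columns. A $K_{3,3}$ of this kind would express a $3\times3$ submatrix of $C$ as a matrix of rank at most $2$. This proves (i).

By~\eqref{eq:characters} and~\eqref{eq:det},
\[
\chi(\det(y,y'))\,\sgn(\pi(J),I)=\chi(\det(x,x'))\,\sgn(\pi'(I),J).
\]
Prescribe the diagonal that matches $(i,x)$ with $(j,y)$ if this common value is $+1$, and the other diagonal if it is $-1$. The left-hand side shows that the four common neighbors of the two columns are ordered by $\pi(J)$ or its reverse. The right-hand side shows that the four common neighbors of the two rows are ordered by $\pi'(I)$ or its reverse. This proves (ii).

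If $\pi(I)\ne\pi(J)$, then $I$ is not consecutive in $\pi(J)$. If $\pi(I)=\pi(J)$, then $J$ is not consecutive in $\pi'(I)$. This proves (iii).
\end{proof}

\begin{corollary}\label{cor:locked}
Suppose that $H$ contains a copy of $H_0$, and that a triangulation of $\product$ uses all the prescribed diagonals of this copy in $\cK(H)$. Then so does every triangulation connected to it by flips.
\end{corollary}

\begin{proof}
A flip changes at most one square. By (iii), changing a single rainbow square would create a cyclic order on three elements of a prism.
\end{proof}

\section{Flip graphs and solution graphs}\label{sec:flips}

Theorem~\ref{thm:flips} will follow from a statement that embeds arbitrary solution graphs into flip graphs.

\begin{theorem}\label{thm:simulation}
There is a constant $n_0$ with the following property. Let $n\ge n_0$, let $\varphi$ be a 3-CNF formula, and let $m$ be at least a suitable constant times the size of $\varphi$. Then there are a union $\cC$ of components of the flip graph of $\product$, a map $\rho$ from $\cC$ to the solutions of $\varphi$, and a triangulation $\cT_\alpha\in\cC$ for each solution $\alpha$, such that:
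\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho(\cT_\alpha)=\alpha$, and $\cT_\alpha$ is computable in polynomial time for fixed $n$;
\item a flip changes the value of $\rho$ in at most one variable;
\item if $\alpha$ and $\beta$ are adjacent solutions, then $\cT_\alpha$ and $\cT_\beta$ are connected by flips.
\end{enumerate}
\end{theorem}

\subsection{The construction}

We may assume that no clause contains two opposite literals. Then, for adjacent solutions, each clause has a literal that is true in both.

We may also assume that each variable occurs at most five times. Indeed, replace the occurrences of each literal $\lambda$ by new variables $\lambda_1,\dots,\lambda_s$, and add the clauses $\lambda_1\to\lambda_2,\ \dots,\ \lambda_s\to\lambda$. Pad short clauses to length three by repeating a literal. Solutions of the new formula project to solutions of the old one. An old solution lifts by giving each $\lambda_i$ the value of $\lambda$. The lifts of adjacent solutions are connected: switch off $\lambda_1,\dots,\lambda_s$ in this order, change the variable, and switch on the copies of $\neg\lambda$ in the reverse order.

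We now build a bipartite graph $H_1$. Each clause gives a copy of $K_{3,2}$ with rows $a_1,a_2,a_3$, and each variable gives a square. The two diagonals of that square stand for the two truth values. The $j$-th literal of a clause gives a \emph{band} with vertices $u_0,\dots,u_{20}$. These are alternately columns and rows, starting with a column, and $u_s$ is adjacent to $u_t$ when $|s-t|\in\{1,3\}$. A band contains
\begin{align*}
&\text{the squares}&S_t&=\{u_t,\dots,u_{t+3}\}&&(0\le t\le17),\\
&\text{the prisms}&P_t&=\{u_t,\dots,u_{t+4}\}\text{ with short side }\{u_{t+1},u_{t+3}\}&&(0\le t\le16),\\
&\text{the \emph{pins}}&&P_t\setminus\{u_{t+2}\}&&(0\le t\le16).
\end{align*}
The three squares of $P_t$ are $S_t$, $S_{t+1}$ and its pin. We identify $S_0$ with the square of the clause on the rows $a_j,a_{j+1}$ (indices modulo $3$), and $S_{17}$ with the square of the variable.

Each $S_t$ has one diagonal called \emph{on} and one called \emph{off}. For $S_0$, on means that $a_j$ precedes $a_{j+1}$. Thus the diagonals of a clause are transitive exactly when one or two of its three squares are on. Once the pin of $P_t$ has a diagonal, exactly one of the four choices for $S_t,S_{t+1}$ is cyclic. Proceeding along the band, we prescribe the diagonal of the pin, and name the diagonals of $S_{t+1}$, so that the cyclic choice is
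\begin{equation}\label{eq:forbidden}
S_t\text{ on},\qquad S_{t+1}\text{ off}.
\end{equation}
There are two ways to identify the rows of $S_{17}$ with those of the variable. We use the one for which $S_{17}$ is on exactly when the literal is true.

Finally, for each pin take a new copy of $H_0$ and glue one of its rainbow squares to the pin, so that the prescribed diagonals agree. Call the resulting graph $H$. Its degrees are bounded by an absolute constant $D$. With $n_0=D^4+D^2+1$, a greedy coloring of its columns satisfies the hypothesis of Section~\ref{sec:biclique}. We add isolated rows to reach $m$ rows in total.

Call a square \emph{passive} if it is a non-rainbow square of a copy of $H_0$, and \emph{active} otherwise. The rainbow squares and the squares $S_t$ are the \emph{named} squares. A prism is \emph{large} if its long side has at least three elements.

\begin{lemma}\label{lem:bicliques}
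The graph $H$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A biclique containing an active square is a prism, and all its squares are active.
\item An active square that is not named lies in at most one maximal large prism.
\item Give the rainbow squares their prescribed diagonals. Choose diagonals for the $S_t$ so that~\eqref{eq:forbidden} never occurs and each clause has one or two squares on. Then, in every prism, the named squares define an acyclic relation on the long side.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $H_1$. A biclique containing a square has diameter $2$, so it cannot meet both a clause and a variable. It therefore lies in the union of one clause, or one variable, with the vertices $u_4,\dots,u_{16}$ of its bands.

Such a union is built from the clause or the variable by adding vertices one at a time along the bands. Each new vertex is adjacent to exactly two earlier ones, and these form the short side of some $P_t$. Looking at the last vertex added, we see that the biclique lies in one of the following prisms:
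\begin{itemize}
\item the prism of a clause;
\item a prism $P_t$ with $t\le15$;
\item the union of the prisms $P_{16}$ of one variable.
\end{itemize}
In particular, only the short sides of these prisms have more than two common neighbors. The only squares of $H_1$ that are neither pins nor of the form $S_t$ lie in a prism of the last kind, and use the vertices $u_{16}$ of two different bands. Those two vertices have only two common neighbors, and they do not lie in a common pin.

Now glue the copies of $H_0$ one at a time. A biclique contained in the old graph or in the new copy satisfies (a), by induction or by Lemma~\ref{lem:locked}(i). Any other biclique with a square contains a vertex of the copy outside the pin and an old vertex outside the pin. These two are not adjacent, so they lie in the same class, and their only common neighbors are two vertices of the pin. The biclique is thus a prism whose short side lies in the pin. It is contained in the union of an old prism and a rainbow prism that meet in the pin, so all its squares are active. This proves (a).

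Gluing gives new common neighbors only to pairs of vertices inside a pin. So each unnamed active square, whether it lies in $H_1$ or appears during the gluing, has a pair of rows or of columns with only two common neighbors in $H$. This proves (b).

For (c), consider the graph that the named squares form on the long side of a maximal prism. It is obtained by gluing cliques one at a time along single edges. These cliques are clause triangles, triangles coming from the $P_t$, and copies of $K_4$ coming from $H_0$. Each of them is ordered linearly, by hypothesis or by Lemma~\ref{lem:locked}(ii). Hence their union is acyclic.
\end{proof}

\subsection{Proof of the simulation}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $\cC$ be the set of triangulations of $\product$ that use the prescribed diagonals in all copies of $H_0$. By Corollary~\ref{cor:locked}, it is a union of components of the flip graph.

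For $\cT\in\cC$, let $\rho(\cT)$ be the assignment read from the squares of the variables. Every clause has a square $S_0$ that is on. The pins have their prescribed diagonals, so~\eqref{eq:forbidden} does not occur and the corresponding $S_{17}$ is on. Thus $\rho(\cT)$ is a solution. Property (ii) holds because a flip changes at most one square.

Call a choice of diagonals as in Lemma~\ref{lem:bicliques}(c) a \emph{state}. Given a state, choose in each maximal large prism of active squares a linear order that extends the relation of the named squares. By Lemma~\ref{lem:bicliques}(b), these orders agree on shared squares. Give an arbitrary diagonal to any active square that does not have one yet. On the bicliques with only passive squares, use the staircase triangulation for fixed total orders of the rows and of the columns of $H$. By Lemma~\ref{lem:bicliques}(a), bicliques of the two kinds meet only in simplices. We obtain a triangulation $\tau$ of $\cK(H)$, and Proposition~\ref{prop:biclique} gives a triangulation $E(\tau)\in\cC$. We say that it \emph{realizes} the state.

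Suppose that an active square is consecutive in both maximal prisms that contain it. Merging its two elements in these two orders gives a subdivision of $\cK(H)$ whose only circuit is this square. By Proposition~\ref{prop:biclique}, changing its diagonal changes $E(\tau)$ by a flip.

The linear extensions of a poset are connected by transpositions of consecutive incomparable elements. In our prisms, each such transposition changes an unnamed square, and by Lemma~\ref{lem:bicliques}(b) it affects no other large prism. Hence all realizations of one state are connected by flips.

Now let two states differ in a single square $S$. In each of the two maximal prisms containing $S$, both orientations of $S$ give acyclic relations. So $S$ is a cover relation there, and it is consecutive in some linear extension. The first state therefore has a realization from which one flip leads to a realization of the second.

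For a solution $\alpha$, select a true literal in each clause. Turn on all squares of the selected bands. In every other band, turn off all squares except $S_{17}$, which is determined by $\alpha$. This is a state, and we let $\cT_\alpha$ realize it. This gives (i).

The selected literal of a clause can be changed through states that differ in one square at a time. First turn on the new band from $S_{16}$ down to $S_0$, and then turn off the old band from $S_0$ up to $S_{16}$. If $\alpha$ and $\beta$ are adjacent, we can in this way select, in every clause, a literal that is true in both. The two resulting states differ only in the square of one variable. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:flips}
There is a constant $n_0$ such that the following hold for every fixed $n\ge n_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is PSPACE-complete to decide whether two triangulations of $\product$ are connected by flips.
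\item There are pairs of triangulations of $\product$ whose flip distance is finite and at least $2^{\Omega(\sqrt m)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Triangulations have polynomial size and a flip can be checked in polynomial time, so the problem in (a) lies in $\mathrm{NPSPACE}=\mathrm{PSPACE}$. By Theorem~\ref{thm:simulation}, $\cT_\alpha$ and $\cT_\beta$ are connected if and only if $\alpha$ and $\beta$ are, and their flip distance is at least the distance from $\alpha$ to $\beta$. Both claims now follow from Theorem~\ref{thm:GKMP}, where for (b) we take $N$ of order $\sqrt m$.
\end{proof}

Two ranges of parameters remain open. Extendability is decidable in polynomial time for $k\ge n$ and is NP-complete for $2\le k\le(n+2)/3$. Flip connectivity is trivial for $n\le4$ and is PSPACE-complete for $n\ge n_0$.

\begin{question}
What is the complexity of extendability for $(n+2)/3<k<n$, starting with $k=3$ and $n=4$? Is flip connectivity already PSPACE-complete for $\Delta_{m-1}\times\Delta_4$?
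\end{question}

\end{document}
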